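\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}

\title[The polyharmonic Dirichlet problem and layer potentials]{The Polyharmonic Dirichlet Problem and\\ Optimal Conditions for Layer Potential Solutions}
\author{Claude}
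\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which Dirichlet data for $\Delta^m$ in a half-space are attained by a sum of $m$ boundary layer potentials. It follows that the explicit solution of Hangelbroek and Lauve is valid for every order and dimension, under weaker smoothness and decay hypotheses which we prove optimal, and with fewer moment conditions which we prove necessary. When a Taylor polynomial is subtracted from the kernels, the same formula solves the problem for arbitrary tempered data. The characterization and this last result hold for every homogeneous constant coefficient elliptic system satisfying the Shapiro--Lopatinskii condition, with the inverse symbol given by a Bezoutian.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge1$ and $d\ge 2$, and write $\R^d_+=\{x=(x',t): x'\in\R^{d-1},\ t>0\}$. This article concerns the Dirichlet problem
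\begin{equation}\label{Dir}
\begin{cases}
\Delta^m u=0 & \text{in }\R^d_+,\\
\Lambda_k u|_{t=0}=h_k, & k=0,\dots,m-1,
\end{cases}
\end{equation}
with the boundary operators
\begin{equation}\label{Lam}
\Lambda_k=\begin{cases}\Delta^{k/2}, & k\text{ even},\\ -\partial_t\Delta^{(k-1)/2}, & k\text{ odd}.\end{cases}
\end{equation}
Let $\phi$ be the usual radial fundamental solution of $\Delta^m$. We ask for which data $\h=(h_k)$ there is a solution
\begin{equation}\label{BLP}
u(x)=\sum_{j=0}^{m-1}\int_{\R^{d-1}} g_j(y)\,\Lambda_{j,y}\phi(x-y)\dif y
\end{equation}
in which the integrals converge absolutely at every point of $\R^d_+$.

Problem \eqref{Dir} can be solved with the Poisson kernels of Agmon, Douglis and Nirenberg \cite{ADN}. The representation \eqref{BLP} is more delicate, because its kernels may grow at infinity. Hangelbroek and Lauve \cite{HL} computed the matrix symbol of the map $\g=(g_j)\mapsto\h$ and inverted it. Their main theorem \cite[Theorem 6.1]{HL} says that, for $m>d/2$, the resulting formula solves \eqref{Dir} if the data satisfy certain smoothness, decay and moment conditions. To our knowledge this is the best available result on \eqref{BLP} in the half-space.

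Later work has gone in other directions. Hangelbroek \cite{H} treated smooth bounded domains, adding to \eqref{BLP} a polynomial of degree less than $m$. Barton \cite{Bar} related invertibility of higher order layer potentials to well-posedness in an abstract setting. Case \cite{Case} found boundary operators in the half-space for which the Dirichlet-to-Neumann map consists of pure powers of the Laplacian. Recently Andrade and D., I.\ and M.~Mitrea \cite{AMMM} solved the Dirichlet problem for $\Delta^m$ on rough unbounded domains, with data in a large family of function spaces, using different potentials of double layer type. Subtracting Taylor terms from a kernel to admit growing data is a classical device for the Laplacian \cite{FS,ST,Fr}, and it appears in \cite{AMMM} as well.

The Fourier transform gives the relation between $\g$ and $\h$ only modulo polynomials, so the main task is to control the polynomial error. We do this by comparing the behavior of $\g$ and $\h$ under large dilations. Each entry of the inverse symbol is homogeneous, with parity opposite to that of a polynomial of the same degree. For decaying data this forces the moments of $\g$ to vanish, which removes the polynomial error. It also shows that certain moments of $\h$ must vanish.

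\subsection{Motivation}
Potentials of the form \eqref{BLP} are used to correct boundary effects in surface spline approximation \cite{HL,H}. The half-space is the model for that construction. It is therefore useful to know which hypotheses are forced by the representation and which come from the method of proof. Surface splines normally carry a polynomial term of degree less than $m$. We will see that, with the kernels normalized accordingly, this term makes all moment conditions unnecessary.

\subsection{Solution}
Let $A=\sqrt{-\Delta_{d-1}}$ be the multiplier operator with symbol $|\eta|$, and let $\M$ be the constant matrix of \cite{HL}, recalled in \eqref{M}. The formula in question is\footnote{In \cite{HL} the square root is realized through Riesz transforms as $\mathbf R\cdot\nabla$, whose symbol is $-|\eta|$. This explains an overall sign.}
\begin{equation}\label{formula}
g_j=\sum_{k:\ j+k\text{ even}}(-1)^{m+(j+k)/2}\,(\M^{-1})_{jk}\,A^{2m-1-j-k}h_k .
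\end{equation}
Theorem \ref{poly} gives a necessary and sufficient condition, with no prior assumption on the tempered data $\h$, for a solution \eqref{BLP} to exist. It also gives a concrete form of the result, which the table compares with \cite{HL}. Here $\bar k\in\{0,1\}$ is the parity of $k$, $\one(\cdot)$ is $1$ or $0$ according as its argument is true or false, $\Pi_J$ denotes polynomials of degree at most $J$, and
\begin{equation}\label{sk}
s_k=2m-1-k-\bar k,\qquad
\kappa_k=\one(k-\bar k\ge d-1)+\one(d\text{ is even and }2m\ge d+2\bar k).
\end{equation}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
 & \cite{HL} & Theorem \ref{poly}\\ \hline
order & $m>d/2$ & all $m\ge1$\\
smoothness of $h_k$ & $C^{2m-1-k+\epsilon}$ & $C^{s_k}$\\
decay of $h_k$ & $|y|^{-k}(\log|y|)^{-\delta}$ & $|y|^{-(k-\bar k)}(\log |y|)^{-\delta}$\\
exponent $\delta$ & $\delta>4$ & $\delta>1+\kappa_k\in\{1,2,3\}$\\
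moments & $h_k\perp\Pi_{k+1-d}$, sufficient & $h_k\perp\Pi_{k-\bar k+1-d}$, necessary and sufficient
\end{tabular}
\end{center}
Theorem \ref{sharp} shows, for every $m$, $d$ and $k$, that $s_k$ cannot be lowered and that $\delta=1+\kappa_k$ is not allowed.

Thus the hypotheses cannot be dropped from \eqref{BLP} itself. They can be dropped once the Taylor polynomial of degree $r-1$ is subtracted from the kernels and a polynomial in $\Pi_{r-1}$ is added to $u$. Each unit increase in $r$ permits one more power of growth and removes one order of moments (Theorem \ref{exist}). For $r=m$ no moment conditions remain, and for large $r$ arbitrary tempered distributions are admitted (Corollary \ref{all}). We prove these statements for general elliptic systems and general Dirichlet boundary operators.

\subsection{Outline}
Section \ref{S2} fixes the operators and function spaces. Section \ref{S3} introduces the modified potentials, and Section \ref{S4} studies their boundary values. Section \ref{S5} inverts the matrix symbol. The main theorems are in Section \ref{S6}. They rely on one estimate for homogeneous multipliers, proved in Section \ref{S7}. Section \ref{S8} contains the counterexamples. The last section inverts the symbols of the two variants proposed at the end of \cite{HL}.

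\section{Background and standing assumptions}\label{S2}

\subsubsection*{Notation}
Put $n=d-1$. We identify $y\in\R^n$ with $(y,0)$, write $\xi=(\eta,\tau)$ for the variable dual to $(x',t)$, and set $D=-\ii\partial$. The Fourier transform is $\widehat f(\eta)=\int f(y)e^{-\ii y\cdot\eta}\dif y$, and the Dirac mass is $\delta_0$. We take $\Pi_J=\{0\}$ for $J<0$, and put
\[
w_{J,\kappa}(y)=(1+|y|)^J\bigl(\log(e+|y|)\bigr)^{\kappa}.
\]
The space $L_1(w)$ consists of the $f$ with $\int|f|w<\infty$. The space $\Sc_\circ$ consists of the Schwartz functions $\psi$ with $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$.

\subsubsection*{The operators}
We replace $\Delta^m$ and \eqref{Lam} by operators $L=L(D)$ and $\Lambda_k=\Lambda_k(D)$, $0\le k<m$, subject to the following conditions. The second is not needed until Section \ref{S5}.

\begin{condition}[Ellipticity]\label{ell}
$L(\xi)$ is an $N\times N$ matrix of complex homogeneous polynomials of degree $2m$, invertible for real $\xi\neq0$. Each $\Lambda_k(\xi)$ is a scalar homogeneous polynomial of degree $k$ in which $\tau^k$ has a nonzero coefficient.
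\end{condition}

\begin{condition}[Shapiro--Lopatinskii]\label{SL}
For each real $\eta\ne0$, the only solution of $L(\eta,D_t)v=0$ which decays as $t\to+\infty$ and satisfies $v(0)=\dots=v^{(m-1)}(0)=0$ is $v=0$.
\end{condition}

Both hold for $\Delta^m$, for all properly elliptic scalar operators, and for strongly elliptic systems. The Dirichlet problem is now
\begin{equation}\label{DirL}
Lu=0\ \text{ in }\R^d_+,\qquad \Lambda_ku(\cdot,t)\to h_k\ \text{ in }\Sc'(\R^n)\text{ as }t\to0^+\quad(0\le k<m).
\end{equation}
Data and densities take values in $\mathbb C^N$, and matrix kernels act on them from the left.

\subsubsection*{Spaces measuring smoothness and decay}
Fix $\chi\in C_c^\infty(\{|y|<2\})$ equal to $1$ near $\{|y|\le1\}$. Put $\theta_0=\chi$ and $\theta_l=\chi(2^{-l}\cdot)-\chi(2^{1-l}\cdot)$ for $l\ge1$. Then $\theta_l$ is supported in $U_l$, where $U_0=\{|y|<2\}$ and $U_l=\{2^{l-1}<|y|<2^{l+1}\}$.

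For $J,\mu\in\mathbb Z$, $\kappa\ge0$ and $1<p<\infty$, let $\X^{\mu,p}_{J,\kappa}$ be the Herz-type space of distributions $f$ with
\begin{equation}\label{X}
\sum_{l\ge0}(1+l)^\kappa\,2^{l(J+n)}[f]_l^{\mu,p}<\infty,\qquad [f]_l^{\mu,p}:=\|(\theta_lf)(2^l\cdot)\|_{W^\mu_p(\R^n)}.
\end{equation}
Let $\X_{J,\kappa}=\bigcup_\mu\X_{J,\kappa}^{\mu,p}$. By Sobolev embedding this does not depend on $p$. The following facts are direct consequences of the definition and of the H\"older and Sobolev inequalities.
\begin{itemize}
\item[(X1)] $\X^{0,p}_{J,\kappa}\subset L_1(w_{J,\kappa})\subset\X_{J,\kappa}\subset\Sc'$.
\item[(X2)] If $f\in C^\mu$ and $|\partial^\gamma f|\le Cw_{-J-n-|\gamma|,-\delta}$ for $|\gamma|\le\mu$, where $\delta>1+\kappa$, then $f\in\X^{\mu,p}_{J,\kappa}$ for every $p$.
\item[(X3)] A tempered distribution lies in $\X_{J,\kappa}$ once $-J$ is large enough. If $J\ge-n$, then $\X_{J,\kappa}$ contains no nonzero polynomial.
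\end{itemize}

Let $S_{J,\kappa}$ be the Fr\'echet space of smooth $F$ with $|\partial^\gamma F|\le C_\gamma w_{J-|\gamma|,\kappa}$ for all $\gamma$. For $f\in\X_{J,\kappa}$ define $\langle f,F\rangle=\sum_l\langle f,\theta_lF\rangle$. The $l$th term is at most a fixed seminorm of $F$ times the $l$th term of \eqref{X}. So the pairing is continuous in $F$, and it is the ordinary integral when $f\in L_1(w_{J,\kappa})$. We say that $F_R\to F$ \emph{boundedly} if the family is bounded in $S_{J,\kappa}$ and converges locally uniformly with all derivatives. Dominated convergence of the series then gives $\langle f,F_R\rangle\to\langle f,F\rangle$.

\subsubsection*{Moments}
For $f\in\X_{J,0}$, let $f^\circ$ be the combination of the $\partial^\beta\delta_0$, $|\beta|\le J$, for which $f-f^\circ\perp\Pi_J$. Call $f\in\Sc'$ \emph{$J$-negligible} if
\[
\lim_{R\to\infty}R^J\langle f,\psi(\cdot/R)\rangle=0\qquad\text{for all }\psi\in\Sc.
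\]
Equivalently, $f(R\,\cdot)=o(R^{-J-n})$ in $\Sc'$. A polynomial is $J$-negligible exactly when it lies in $\Pi_{-J-n-1}$. The next lemma is a form of the moment asymptotic expansion (cf.\ \cite{EK}).

\begin{lemma}\label{mom}
If $f\in\X_{J,\kappa}$, $f\perp\Pi_J$ and $F\in S_{J,\kappa}$, then $R^J\langle f,F(\cdot/R)\rangle\to0$ as $R\to\infty$. In particular, $f-f^\circ$ is $J$-negligible for every $f\in\X_{J,0}$.
\end{lemma}

\begin{proof}
We may subtract from $F$ its Taylor polynomial of degree $J$ at $0$. Put $F_R=R^JF(\cdot/R)$ for $R\ge1$. For $|\gamma|\le J$,
\[
|\partial^\gamma F_R(y)|\le C|y|^{J-|\gamma|}\min\bigl\{|y|/R,\ (\log(e+|y|))^\kappa\bigr\}.
\]
For $|\gamma|>J$ we have $|\partial^\gamma F_R(y)|\le C(R+|y|)^{J-|\gamma|}(\log(e+|y|))^\kappa$. Hence $F_R\to0$ boundedly.
\end{proof}

\subsubsection*{Multipliers}
Let $a$ be smooth and positively homogeneous on $\R^n\setminus\{0\}$. For $f,g\in\Sc'$ we write $g\simeq a(D)f$ if $\widehat g=a\widehat f$ away from the origin, that is, if $\langle g,\psi\rangle=\langle f,a(-D)\psi\rangle$ for all $\psi\in\Sc_\circ$. This determines $g$ up to a polynomial.

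Suppose $a$ has integer degree $s\ge1$. Its inverse Fourier transform $K_a$ is homogeneous of degree $-n-s$ and smooth away from $0$. By Mikhlin's theorem, $a(D):W_p^{\mu+s}\to W_p^\mu$ is bounded. Also $a(-D)$ maps $\Sc$ into $S_{-n-s,0}$. Transposition therefore defines $a(D)f$, without ambiguity, for $f\in\X_{-n-s,0}$. This is the meaning of \eqref{formula}.

\section{Modified Layer Potential Operators}\label{S3}

A scalar homogeneous elliptic operator of order $2m$ has a fundamental solution
\begin{equation}\label{fund}
\phi(x)=\phi^0(x)+Q(x)\log|x|,
\end{equation}
where $\phi^0$ is smooth away from $0$, $Q$ is a polynomial, and both are homogeneous of degree $2m-d$ \cite[Theorem 7.1.20]{Hor}. In particular $Q=0$ if $2m<d$. For a system, we obtain \eqref{fund} by applying the adjugate of $L$ to the fundamental solution of $\det L$. If $d$ is odd we replace $\phi$ by its even part, so that $Q=0$. For $\Delta^m$ we always use the radial choice. Away from $0$, $\partial^\alpha\phi$ is the sum of $(\partial^\alpha Q)\log|x|$ and a function homogeneous of degree $2m-d-|\alpha|$.

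Put $\phi_j=(-1)^j\Lambda_j\phi$, so that $\phi_j(x-y)=\Lambda_{j,y}\phi(x-y)$. Fix an integer $r\ge0$ and define
\[
\Phi^r_j(x,y)=\phi_j(x-y)-(1-\chi(y))\sum_{|\alpha|<r}\frac{x^\alpha}{\alpha!}(\partial^\alpha\phi_j)(-y).
\]
For $r=0$ this is the kernel in \eqref{BLP}. We will use the exponents
\begin{equation}\label{expo}
\begin{gathered}
J_j=2m-d-j-r,\qquad I_k=k-r-n,\qquad s_{jk}=2m-1-j-k=J_j-I_k\ge1,\\
\epsilon_j=\one(d\text{ is even and }J_j\ge0).
\end{gathered}
\end{equation}
Taylor's theorem gives, for all $\alpha$ and $\gamma$,
\begin{equation}\label{far}
|\partial_x^\alpha\partial_y^\gamma\Phi_j^r(x,y)|\le C(1+|x|)^r\,w_{J_j-|\gamma|,\epsilon_j}(y),\qquad |y|\ge\max(2,2|x|).
\end{equation}
Accordingly we let $\G_r$ be the space of $\g=(g_j)$ with $g_j\in\X_{J_j,\epsilon_j}$, and set
\[
T_r\g(x)=\sum_{j=0}^{m-1}\langle g_j,\Phi_j^r(x,\cdot)\rangle,\qquad t\neq0.
\]
These are absolutely convergent integrals when $g_j\in L_1(w_{J_j,\epsilon_j})$. If $\g$ is supported at the origin, $T_r\g$ does not depend on $r$. We say that $u$ has \emph{tempered growth} if $|u(x)|\le C(1+|x|+1/|t|)^M$ for some $M$.

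\begin{lemma}\label{pot}
For $\g\in\G_r$, the function $T_r\g$ is smooth for $t\ne0$, has tempered growth, and satisfies $LT_r\g=0$ there. If each $g_j$ is locally in $L_p$ with $p>n$, then $T_r\g$ extends to a function in $C^{m-1}(\R^d)$.
\end{lemma}

\begin{proof}
By \eqref{far}, $x\mapsto\Phi_j^r(x,\cdot)$ is a smooth map from $\{t\neq0\}$ into $S_{J_j,\epsilon_j}$, and each seminorm has tempered growth. Taylor polynomials of solutions are solutions, since $L$ is homogeneous. So $L_x\Phi^r_j=0$, and the first assertions follow.

Let $\rho\ge2$. By \eqref{far}, the potential of $(1-\chi(\cdot/\rho))\g$ is smooth on $|x|<\rho/2$. Up to a polynomial, the potential of $\chi(\cdot/\rho)\g$ is a sum of integrals of $\phi_j(x-y)$ against compactly supported $L_p$ functions. For $|\alpha|\le m-1$ and $|x|\le1$,
\begin{equation}\label{near}
|\partial^\alpha\phi_j(x)|\le C|x|^{1-n}\bigl(1+\bigl|\log|x|\bigr|\bigr).
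\end{equation}
Since $(n-1)p'<n$, the map $x\mapsto\partial^\alpha\phi_j(x-\cdot)$ is continuous from $\R^d$ into $L_{p',\mathrm{loc}}(\R^n)$. This proves the last assertion.
\end{proof}

\section{Boundary values of the modified potentials}\label{S4}

\subsection{The matrix symbol}
For $\eta\ne0$ let $\sigma(\eta)$ be the matrix with blocks
\begin{equation}\label{sym}
\sigma_{kj}(\eta)=\frac1{2\pi}\int_\R\Lambda_k(\eta,\tau)\,\Lambda_j(-\eta,-\tau)\,L(\eta,\tau)^{-1}\dif\tau .
\end{equation}
The integrand is $O(\tau^{-2})$. The block $\sigma_{kj}$ is smooth and homogeneous of degree $-s_{jk}$, and $\sigma_{kj}(-\eta)=(-1)^{j+k}\sigma_{kj}(\eta)$.

\begin{lemma}\label{bv}
For $\g\in\G_r$ and $k<m$, the function $\Lambda_kT_r\g(\cdot,t)$ has a limit $(\V_r\g)_k$ in $\Sc'$ as $t\to0$, and $\V_r\g\simeq\sigma(D)\g$.
\end{lemma}

\begin{proof}
Fix $j$ and $k$, and write $\phi_{kj}=\Lambda_k\phi_j$. For $\psi\in\Sc$ and $|t|\le1$ put
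\[
F^t_{j,\psi}(y)=\int_{\R^n}\Lambda_{k,x}\Phi_j^r\bigl((x',t),y\bigr)\psi(x')\dif x'.
\]
By \eqref{near}, $\phi_{kj}(\cdot,t)\to\phi_{kj}(\cdot,0)$ in $L_{1,\mathrm{loc}}$, and these functions have a common polynomial bound at infinity. In the convolution term we may let derivatives fall on $\psi$. Hence $F^t_{j,\psi}\to F^0_{j,\psi}$ locally uniformly with all derivatives. Moreover each derivative is bounded by a power of $1+|y|$ times a Schwartz seminorm of $\psi$.

To estimate derivatives at a point with $|y|=8\rho\ge8$, split $\psi$ as $\chi(\cdot/\rho)\psi+(1-\chi(\cdot/\rho))\psi$. Inequality \eqref{far} applies to the first part. Every Schwartz seminorm of the second part decays faster than any power of $\rho$. So the seminorms of $F^t_{j,\psi}$ in $S_{J_j,\epsilon_j}$ are controlled by Schwartz seminorms of $\psi$, uniformly in $t$.

For $t\neq0$ we have $\langle\Lambda_kT_r\g(\cdot,t),\psi\rangle=\sum_j\langle g_j,F_{j,\psi}^t\rangle$, first for $\psi\in C_c^\infty$ and then for $\psi\in\Sc$ by density. Bounded convergence shows that the limit exists, and that
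\[
\langle(\V_r\g)_k,\psi\rangle=\sum_j\langle g_j,F^0_{j,\psi}\rangle .
\]
The Taylor terms in $\Lambda_{k,x}\Phi^r_j$ have degree less than $r-k$ in $x$. Therefore
\begin{equation}\label{drop}
F^0_{j,\psi}(y)=\int\phi_{kj}(x'-y,0)\psi(x')\dif x'\qquad\text{if }\psi\perp\Pi_{r-k-1}.
\end{equation}
Away from $\xi=0$, $\widehat{\phi_{kj}}$ is the integrand in \eqref{sym}. For $\psi\in\Sc_\circ$, the convolution of $\phi_{kj}$ with $\psi$ in the variable $x'$ is continuous and has the integrable Fourier transform $\widehat{\phi_{kj}}(\xi)\widehat\psi(\eta)$. Inversion at $t=0$ gives $\phi_{kj}(\cdot,0)*\psi=\sigma_{kj}(D)\psi$. With \eqref{drop}, this gives $F^0_{j,\psi}=\sigma_{kj}(-D)\psi$.
\end{proof}

\subsection{Behavior at infinity}

\begin{lemma}\label{neg}
If $\g\in\G_r$ and $g_j\perp\Pi_{J_j}$ for all $j$, then $(\V_r\g)_k$ is $I_k$-negligible for all $k$.
\end{lemma}

\begin{proof}
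Write $f=(\V_r\g)_k$. We must show that $f(R\,\cdot)=o(R^{r-k})$ in $\Sc'$. Let $b=\max(r-k,0)$, and let $\Psi=\partial^\gamma\psi$ with $\psi\in\Sc$ and $|\gamma|=b$.

The kernel $K=\phi_{kj}(\cdot,0)$ satisfies $K(Rz)=R^{c}(K(z)+Q_{kj}(z)\log R)$, where $c=2m-d-j-k$ and $Q_{kj}\in\Pi_c$. Applying \eqref{drop} to $R^{-n}\Psi(\cdot/R)$, and using $c+k-r=J_j$, we get
\[
R^{k-r}\langle f(R\,\cdot),\Psi\rangle=\sum_jR^{J_j}\bigl\langle g_j,\ F^0_{j,\Psi}(\cdot/R)+q_j(\cdot/R)\log R\bigr\rangle .
\]
Here $q_j(y)=\int Q_{kj}(x'-y)\Psi(x')\dif x'$ lies in $\Pi_{c-b}\subset\Pi_{J_j}$, so it contributes nothing. The remaining terms tend to $0$ by Lemma \ref{mom}. If $r\le k$, this is the assertion.

If $r>k$, we have shown that $(\partial^\gamma f)(R\,\cdot)\to0$ in $\Sc'$ for $|\gamma|=b$. For any $v\in\Sc'$,
\[
\frac{\mathrm d}{\mathrm dR}\langle v(R\,\cdot),\psi\rangle=\sum_{i=1}^n\langle(\partial_iv)(R\,\cdot),y_i\psi\rangle .
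\]
So for $a\ge1$, the relation $(\nabla v)(R\,\cdot)=o(R^{a-1})$ implies $v(R\,\cdot)=o(R^a)$. Applying this $b$ times finishes the proof.
\end{proof}

\section{Factorization and Invertibility of the Matrix Symbol}\label{S5}

It is classical that the inverse of a Hankel matrix is a Bezoutian (see \cite{HR}). It is also classical that Condition \ref{SL} leads to a factorization of $L(\eta,\cdot)$ (see \cite{GLR} for divisors of matrix polynomials). We combine these ideas, with a direct proof.

\begin{proposition}\label{bez}
The matrix $\sigma(\eta)$ is invertible for all $\eta\ne0$ if and only if Condition \ref{SL} holds. In that case, for each $\eta\neq0$,
\[
L(\eta,\tau)=L_-(\tau)L_+(\tau)=\tilde L_+(\tau)\tilde L_-(\tau).
\]
Here the factors have degree $m$ and invertible leading coefficients, and the determinant of a factor with subscript $\pm$ vanishes only in $\pm\operatorname{Im}\tau>0$. The blocks of $\nu(\eta)=\sigma(\eta)^{-1}$ are given by
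\begin{equation}\label{B}
\sum_{j,k=0}^{m-1}\Lambda_j(-\eta,-\tau)\,\nu_{jk}(\eta)\,\Lambda_k(\eta,\zeta)
=\frac{L_-(\tau)L_+(\zeta)-\tilde L_+(\tau)\tilde L_-(\zeta)}{\ii(\zeta-\tau)} .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $v\ne0$ violates Condition \ref{SL} at $\eta$, and extend $v$ by zero to $t<0$. Then $L(\eta,\tau)\widehat v(\tau)$ is a nonzero polynomial of degree less than $m$. Write it as $\sum_j\Lambda_j(-\eta,-\tau)c_j$. Then $\sum_j\sigma_{kj}(\eta)c_j=\Lambda_k(\eta,D_t)v(0)=0$ for each $k$, so $\sigma(\eta)$ is singular.

Now assume Condition \ref{SL}. Let $E_\pm$ be the space of solutions of $L(\eta,D_t)v=0$ which decay as $t\to\pm\infty$. Their dimensions add up to $2mN$. By the condition at $\eta$ and at $-\eta$, the map $v\mapsto(v(0),\dots,v^{(m-1)}(0))$ is injective on both spaces. Hence it is bijective on both.

So on $E_+$, $v^{(m)}(0)$ is a linear function of the lower derivatives at $0$. Since $E_+$ is translation invariant, it is the solution space of an equation $L_+(D_t)v=0$ with $L_+$ monic of degree $m$. Divide: $L=L_-L_++Z$ with $\deg Z<m$. Then $Z(D_t)$ annihilates $E_+$, so $Z=0$. The polynomial $\det L_+$ accounts for all $mN$ zeros of $\det L$ in the upper half-plane, and the zeros of $\det L_-$ lie in the lower one. The same argument with $E_-$ gives the second factorization.

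The right side $B(\tau,\zeta)$ of \eqref{B} is a polynomial of degree less than $m$ in each variable. Thus \eqref{B} defines a matrix $\nu$. Let $q$ be a scalar polynomial of degree less than $m$, and let $\operatorname{Im}\tau>0$. Then
\[
\frac1{2\pi}\int_\R B(\tau,\zeta)L(\eta,\zeta)^{-1}q(\zeta)\dif\zeta
=\frac1{2\pi\ii}\int_\R\bigl(L_-(\tau)L_-(\zeta)^{-1}-\tilde L_+(\tau)\tilde L_+(\zeta)^{-1}\bigr)\frac{q(\zeta)}{\zeta-\tau}\dif\zeta .
\]
Both terms are $O(\zeta^{-2})$. Close the contour in the upper half-plane for the first term and in the lower half-plane for the second. The result is $q(\tau)\,\mathrm{Id}$. Taking $q(\zeta)=\Lambda_{j}(-\eta,-\zeta)$ for each $j$ gives $\nu\sigma=\mathrm{Id}$.
\end{proof}

We assume Condition \ref{SL} from now on. The inverse inherits the symmetries of $\sigma$: the block $\nu_{jk}$ is smooth for $\eta\neq0$ and homogeneous of degree $s_{jk}$, and
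\begin{equation}\label{par}
\nu_{jk}(-\eta)=(-1)^{j+k}\nu_{jk}(\eta)=-(-1)^{s_{jk}}\nu_{jk}(\eta).
\end{equation}

For $\Delta^m$ with the operators \eqref{Lam}, formula \eqref{sym} gives $\sigma_{kj}=0$ when $j+k$ is odd. Otherwise it gives, as in \cite{HL}, $\sigma_{kj}(\eta)=(-1)^{m+(j+k)/2}\M_{kj}|\eta|^{-s_{jk}}$ with
\begin{equation}\label{M}
\M_{kj}=\frac{(-1)^{\bar k}}{2\pi}\int_\R\zeta^{2\bar k}(1+\zeta^2)^{(j+k)/2-m-\bar k}\dif\zeta .
\end{equation}
We set $\M_{kj}=0$ for odd $j+k$. Then $\g=\nu(D)\h$ is \eqref{formula}. Up to sign, the even and odd blocks of $\M$ are Hankel matrices of moments of positive measures with infinite support in $[1,\infty)$. All minors of such matrices are positive (compare \cite[\S5.4]{HL}). By Cramer's rule,
\begin{equation}\label{nonzero}
(\M^{-1})_{jk}\neq0\quad\text{whenever $j+k$ is even.}
\end{equation}

\section{Layer Potential Solution}\label{S6}

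\subsection{The general problem}
The following lemma is where parity enters.

\begin{lemma}\label{parity}
Let $\g\in\G_r$ and $\g\simeq\nu(D)\h$. Suppose that for each $k$ there is a combination $h_k^*$ of the $\partial^\beta\delta_0$, $|\beta|\le I_k$, such that $h_k-h_k^*$ is $I_k$-negligible. Then $h_k^*=0$ for all $k$, and $g_j\perp\Pi_{J_j}$ for all $j$.
\end{lemma}

\begin{proof}
For $\psi\in\Sc_\circ$, homogeneity gives
\[
R^{J_j}\langle g_j,\psi(\cdot/R)\rangle=\sum_kR^{I_k}\bigl\langle h_k,(\nu_{jk}(-D)\psi)(\cdot/R)\bigr\rangle .
\]
Replacing $g_j$ by $g_j^\circ$ and $h_k$ by $h_k^*$ changes each side by $o(1)$. Hence
\[
R^{J_j}\int E_j(\eta/R)\,\widehat\psi(-\eta)\dif\eta\to0,\qquad E_j:=\widehat{g_j^\circ}-\sum_k\nu_{jk}\widehat{h_k^*}.
\]
The function $E_j$ is a sum of homogeneous functions of degrees $0,\dots,J_j$, so it must vanish for $\eta\ne0$. The part of $\widehat{g_j^\circ}$ of degree $i$ has parity $(-1)^i$. By \eqref{par}, the part of $\sum_k\nu_{jk}\widehat{h_k^*}$ of degree $i$ has parity $(-1)^{i+1}$. So both vanish. Thus $g_j^\circ=0$, and $\h^*=0$ because $\nu$ is invertible.
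\end{proof}

We can now describe all data attained by the potentials.

\begin{theorem}\label{crit}
Let $r\ge0$, let the $h_k$ be arbitrary tempered distributions, and let $\g\in\G_r$.
\begin{enumerate}
\item There is a polynomial $P$ such that $T_r\g+P$ solves \eqref{DirL} if and only if $\g\simeq\nu(D)\h$.
\item If $\g\simeq\nu(D)\h$, then $P$ can be taken in $\Pi_{r-1}$ if and only if there is a $\g^*$ supported at the origin such that $h_k-(\V_0\g^*)_k$ is $I_k$-negligible for every $k$.
\item If $\g\simeq\nu(D)\h$ and $h_k\in\X_{I_k,0}$ for every $k$, then $h_k\perp\Pi_{I_k}$ for every $k$, and $P$ can be taken in $\Pi_{r-1}$.
\end{enumerate}
If $r\le m$, there is at most one pair $(\g,P)\in\G_r\times\Pi_{r-1}$ for which $T_r\g+P$ solves \eqref{DirL}.
\end{theorem}

\begin{proof}
We first note that polynomial data $q_k\in\Pi_{b-k}$ are attained by a polynomial solution $P\in\Pi_b$. Write $P=\sum_it^iP_i(x')$. The boundary conditions determine $P_0,\dots,P_{m-1}$ successively. Set $P_m=\dots=P_{2m-1}=0$. The equation $LP=0$ then determines the other $P_i$ successively. By homogeneity $P_i\in\Pi_{b-i}$ at each step, so the process terminates.

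(1) By Lemma \ref{bv}, $\g\simeq\nu(D)\h$ holds exactly when each $q_k:=h_k-(\V_r\g)_k$ is a polynomial. Apply the preceding observation and Lemma \ref{pot}.

(2) Suppose that $P\in\Pi_{r-1}$, and take $g_j^*=g_j^\circ$. Then
\[
h_k-(\V_0\g^*)_k=(\V_r(\g-\g^*))_k+\Lambda_kP|_{t=0}.
\]
The first term on the right is $I_k$-negligible by Lemma \ref{neg}. So is the second, since it lies in $\Pi_{r-1-k}$.

Conversely, suppose that $\g^*$ exists. Replacing $(\g,\h)$ by $(\g-\g^*,\h-\V_0\g^*)$ does not change the polynomials $q_k$. So we may assume that each $h_k$ is $I_k$-negligible. Lemma \ref{parity} gives $g_j\perp\Pi_{J_j}$, and then Lemma \ref{neg} shows that $q_k$ is $I_k$-negligible. Hence $q_k\in\Pi_{r-1-k}$, and we can take $P\in\Pi_{r-1}$.

(3) Lemma \ref{parity}, with $h_k^*=h_k^\circ$, gives $h_k^\circ=0$. So $h_k$ is $I_k$-negligible, and (2) applies with $\g^*=0$.

Finally, if $r\le m$ then $J_j\ge-n$ for all $j$. By (1) and (X3), $\g$ is unique. A polynomial in $\Pi_{m-1}$ is determined by its Dirichlet data, so $P$ is unique too.
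\end{proof}

To apply this we need conditions on $\h$ which produce a $\g$ in $\G_r$. Put
\begin{equation}\label{skgen}
s_k=\max_js_{jk},\qquad \kappa_k=\max_j\bigl(\epsilon_j+\one(I_k\ge0\text{ or }J_j\le-n)\bigr),
\end{equation}
where the maxima are over those $j$ for which $\nu_{jk}$ is not identically zero.

\begin{theorem}\label{exist}
Let $r\ge0$, $\mu\in\mathbb Z$ and $1<p<\infty$, and suppose that $h_k\in\X^{\mu+s_k,p}_{I_k,\kappa_k}$ for each $k$. Then \eqref{DirL} has a solution $T_r\g+P$ with $\g\in\G_r$ and $P\in\Pi_{r-1}$ if and only if
\[
h_k\perp\Pi_{k-r+1-d}\qquad\text{for }k=0,\dots,m-1.
\]
In that case we can take $g_j\in\X^{\mu,p}_{J_j,\epsilon_j}$ with $\g\simeq\nu(D)\h$, and $\g=\nu(D)\h$ if $r\le m$. If $\mu\ge0$ and $p>n$, the integrals converge absolutely and the solution is in $C^{m-1}(\R^d)$.
\end{theorem}

\begin{proof}
Necessity follows from parts (1) and (3) of Theorem \ref{crit}. Conversely, assume the moment conditions. Apply Lemma \ref{decay} below to the entries of each nonzero $\nu_{jk}$ and the components of $h_k$, and sum over $k$. This produces $\g$ with the stated properties, and Theorem \ref{crit} supplies $P$. The last sentence follows from (X1) and Lemma \ref{pot}.
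\end{proof}

\begin{corollary}\label{all}
\begin{enumerate}
\item Suppose that $h_k\in C^{2m-1-k}$ and $|\partial^\gamma h_k|\le Cw_{m-k-|\gamma|,-\delta}$ for $|\gamma|\le2m-1-k$, with $\delta>2$. Then, with no moment conditions, $\g=\nu(D)\h$ gives a solution $T_m\g+P\in C^{m-1}(\R^d)$ with $P\in\Pi_{m-1}$ and absolutely convergent integrals.
\item For arbitrary tempered data and all large $r$, problem \eqref{DirL} has a solution $T_r\g+P$ with $\g\in\G_r$, $\g\simeq\nu(D)\h$ and $P\in\Pi_{r-1}$. Every other solution of tempered growth differs from it by a polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
If $r>m-d$, then $I_k<0$ for all $k$. So the moment conditions are void. Also $\kappa_k\le1$, since $\epsilon_j=1$ requires $J_j\ge0$. The existence statements now follow from Theorem \ref{exist}, (X2) and (X3).

What remains is the standard Liouville theorem, whose proof we recall. Let $v$ be a solution of tempered growth with zero data. Its derivatives also have tempered growth, by interior estimates. Let $W(t)$ be the Fourier transform in $x'$ of $(v,\partial_tv,\dots,\partial_t^{2m-1}v)$, multiplied by a cutoff in $C_c^\infty(\R^n\setminus\{0\})$. It solves a system $W'=\mathsf A(\eta)W$, where $\mathsf A$ has no purely imaginary eigenvalues. So $W(t)=e^{t\mathsf A}W_0$.

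Let $\mathsf P(\eta)$ be the spectral projection for the eigenvalues with positive real part. Letting $t\to\infty$ in $\mathsf PW_0=e^{-t\mathsf A}\mathsf PW(t)$ gives $\mathsf PW_0=0$. The first $m$ blocks of $W_0$ vanish by the boundary conditions. By Condition \ref{SL}, these equations form an injective matrix system depending smoothly on $\eta$, so $W_0=0$. Thus $v(\cdot,t)$ is a polynomial of bounded degree. Descending induction on the degree in $Lv=0$ shows that its coefficients are polynomials in $t$.
\end{proof}

\subsection{The polyharmonic problem}
We return to \eqref{Dir}--\eqref{BLP}, with boundary values understood as in \eqref{DirL}. Put
\[
w_j=w_{2m-d-j-\bar j,\ \epsilon_j},\qquad \epsilon_j=\one(d\text{ is even and }2m-d-j-\bar j\ge0).
\]
These are the exponents \eqref{expo} for $r=\bar j$.

\begin{theorem}\label{poly}
Let $m\ge1$ and $d\ge2$.
\begin{enumerate}
\item For arbitrary tempered data, \eqref{Dir} has a solution \eqref{BLP} with absolutely convergent integrals if and only if both of the following hold:
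\begin{enumerate}
\item[(a)] some $\g\simeq\nu(D)\h$ has $g_j\in L_1(w_j)$ for all $j$;
\item[(b)] for some $\g^*$ supported at the origin, $h_k-(\V_0\g^*)_k$ is $(k-\bar k-n)$-negligible for all $k$.
\end{enumerate}
The densities are then unique, and are those in \textup{(a)}.
\item Let $s_k$ and $\kappa_k$ be as in \eqref{sk}. Suppose that for each $k$ we have $h_k\in C^{s_k}(\R^{d-1})$ and, for some $\delta>1+\kappa_k$,
\begin{equation}\label{hyp}
|\partial^\gamma h_k(y)|\le C(1+|y|)^{-(k-\bar k)-|\gamma|}\bigl(\log(e+|y|)\bigr)^{-\delta},\qquad|\gamma|\le s_k.
\end{equation}
Then such a solution exists if and only if
\begin{equation}\label{moments}
h_k\perp\Pi_{k-\bar k+1-d}\qquad\text{for }k=0,\dots,m-1.
\end{equation}
In that case $\g$ is given by \eqref{formula}, $u\in C^{m-1}(\R^d)$, and the boundary conditions hold pointwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Differentiating the radial function $\phi$ gives
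\[
\phi_j(x)=t^{\bar j}|x|^{2m-d-j-\bar j}(a_j\log|x|+a_j'),
\]
where $a_j\ne0$ if $\epsilon_j=1$, and $a_j=0\ne a'_j$ if $\epsilon_j=0$. For even $j$ the nonvanishing holds because $\phi_j$ is a fundamental solution of $\Delta^{m-j/2}$, hence not a polynomial. For odd $j$ it follows from $\phi_j=\partial_t\phi_{j-1}$. So for each fixed $x\in\R^d_+$ we have $|\phi_j(x-y)|\le Cw_j(y)$, and the reverse inequality holds when $x=(0,t)$ with $t$ large. Thus \eqref{BLP} converges absolutely on $\R^d_+$ exactly when $g_j\in L_1(w_j)$ for all $j$.

Split $\g=\g^0+\g^1$ and $\h=\h^0+\h^1$ into the components with even and with odd index. For odd $j$ the function $\phi_j$ vanishes on $t=0$, so $\Phi^1_j=\Phi_j^0$. Hence \eqref{BLP} equals $T_0\g^0+T_1\g^1$, with $\g^0\in\G_0$ and $\g^1\in\G_1$. Also $\phi_{kj}(\cdot,0)=0$ when $j+k$ is odd. Therefore \eqref{BLP} solves \eqref{Dir} if and only if $T_r\g^r$ has data $\h^r$ for $r=0$ and $r=1$.

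For $r=0$ the polynomial $P\in\Pi_{r-1}$ is zero. For $r=1$ it is a constant. If $T_1\g^1+P$ has data $\h^1$, the boundary condition with $k=0$ forces $P=0$. So (1) is Theorem \ref{crit} applied to $(\g^r,\h^r)$ for $r=0,1$.

For $r=\bar k$ and $j\equiv k\pmod2$ we have $J_j>-n$. By \eqref{nonzero}, the maxima in \eqref{skgen} are attained at $j=\bar k$, and they equal the numbers \eqref{sk}. By (X2), hypothesis \eqref{hyp} gives $h_k\in\X^{s_k,p}_{I_k,\kappa_k}$ for every $p$. So (2) is Theorem \ref{exist}, with $\mu=0$ and $p>n$, applied to $\h^0$ and $\h^1$.
\end{proof}

\begin{remark}
Part (2) contains \cite[Theorem 6.1]{HL}. The smoothness and decay assumed there clearly imply \eqref{hyp}. If $m<d$, then \eqref{moments} is void. If $m\ge d$, the moment hypothesis of \cite{HL} says that
\[
\sum_k(\M^{-1})_{jk}(-|\eta|^2)^{m-1-(j+k)/2}\,\widehat{h_k}(\eta)=o(|\eta|^{2m-j-d-1})\quad\text{as }\eta\to0
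\]
for all $j$. Inverting the matrix gives $\widehat{h_k}(\eta)=o(|\eta|^{k+1-d})$. Thus $h_k\perp\Pi_{k+1-d}$, which implies \eqref{moments}.

For the clamped plate, $m=d=2$, formula \eqref{formula} reads $g_0=4A^3h_0$ and $g_1=4Ah_1$. It is valid for $h_0\in C^3$ and $h_1\in C^1$ which, in the sense of \eqref{hyp}, decay only like $(\log|y|)^{-\delta}$ with $\delta>2$. No moment condition is needed.
\end{remark}

\section{Decay of homogeneous multipliers}\label{S7}

We now prove the estimate used in Theorem \ref{exist}. Like the Riesz transform estimate in \cite[\S8]{HL}, it rests on a dyadic decomposition. We do not correct the moments of the individual pieces. Instead we sum the moments before estimating them, and at most one logarithm is lost.

\begin{lemma}\label{decay}
Let $a$ be smooth on $\R^n\setminus\{0\}$ and homogeneous of integer degree $s\ge1$. Let $I\in\mathbb Z$, $J=I+s$, $\kappa\ge0$ and $\vartheta=\one(I\ge0\text{ or }J\le-n)$. If $f\in\X^{\mu+s,p}_{I,\kappa+\vartheta}$ and $f\perp\Pi_I$, then there is a $g\in\X^{\mu,p}_{J,\kappa}$ with $g\simeq a(D)f$. If $J\ge-n$, then $g=a(D)f$.
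\end{lemma}

\begin{proof}
Put $b=-J-n$, $f_i=\theta_if$, $u_i=a(D)f_i$ and $\alpha_i=2^{i(I+n)}[f]_i^{\mu+s,p}$. By rescaling, there is an $M$ such that
\begin{equation}\label{piece}
|\langle f_i,F\rangle|\le C2^{-iI}\alpha_i\sum_{|\beta|\le M}2^{i|\beta|}\sup_{U_i}|\partial^\beta F|
\end{equation}
for every $F$ smooth on $U_i$. Outside $U_i$ we have $u_i(x)=\langle f_i,K_a(x-\cdot)\rangle$. Hence
\begin{equation}\label{inner}
|\partial^\gamma u_i(x)|\le C2^{i(b-|\gamma|)}\alpha_i,\qquad i\ge3,\quad|x|\le2^{i-2}.
\end{equation}
For $i\ge3$ let $P_i$ be the Taylor polynomial of $u_i$ at $0$ of degree $b-1$. Let $P_i=0$ if $i<3$ or $b\le0$. We define
\[
g=\sum_{i\ge0}(u_i-P_i).
\]

Fix $l$, and write $\|v\|=2^{-lb}[v]^{\mu,p}_l$. If $|\partial^\gamma v|\le B\,2^{l(b-|\gamma|)}$ on $U_l$ for $|\gamma|\le\max(\mu,0)$, then $\|v\|\le CB$. We estimate four kinds of terms.

\smallskip\noindent\emph{Outer pieces, $i\ge l+3$.} If $b<0$, then \eqref{inner} gives $\|u_i\|\le C2^{l-i}\alpha_i$. If $b\ge0$, then $\vartheta=1$, and \eqref{inner} with Taylor's theorem gives $\|u_i-P_i\|\le C\alpha_i$.

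\smallskip\noindent\emph{Polynomials, $i\le l+2$.} By \eqref{inner}, the coefficient of $x^\beta$ in $P_i$ is at most $C2^{i(b-|\beta|)}\alpha_i$. Since $|\beta|\le b-1$, we get $\|P_i\|\le C2^{i-l}\alpha_i$.

\smallskip\noindent\emph{Neighboring pieces, $|i-l|\le2$.} We have $u_i(2^l\cdot)=2^{-ls}a(D)\bigl(f_i(2^l\cdot)\bigr)$. The boundedness of $a(D):W^{\mu+s}_p\to W_p^\mu$ gives $\|u_i\|\le C\alpha_i$.

\smallskip\noindent\emph{Inner pieces, $i\le l-3$.} Let $x\in U_l$ and $c=\max(I+1,0)$. Expand $K_a(x-y)$ about $y=0$ to degree $c-1$. By \eqref{piece}, the remainder contributes to $\partial^\gamma u_i(x)$ at most
\[
C2^{-iI}\alpha_i\,2^{ic}\,2^{-l(n+s+c+|\gamma|)}=C2^{(i-l)(c-I)}\alpha_i\,2^{l(b-|\gamma|)}.
\]
Since $c-I\ge1$, this part of $u_i$ has norm at most $C2^{i-l}\alpha_i$. The Taylor terms occur only if $I\ge0$, so that $\vartheta=1$. Their sum over $i\le l-3$ is
\[
\sum_{|\beta|\le I}\frac{(-1)^{|\beta|}}{\beta!}\,\partial^\beta K_a(x)\sum_{i\le l-3}\langle f_i,y^\beta\rangle .
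\]
Because $f\perp\Pi_I$, the inner sum equals $-\sum_{i\ge l-2}\langle f_i,y^\beta\rangle$. By \eqref{piece} it is at most $C2^{l(|\beta|-I)}\sum_{i\ge l-2}\alpha_i$ in absolute value. So the Taylor terms together have norm at most $C\sum_{i\ge l-2}\alpha_i$.

\smallskip
Adding these estimates, we obtain
\[
2^{l(J+n)}[g]_l^{\mu,p}\le C\sum_{i\ge0}2^{-|i-l|}\alpha_i+C\vartheta\sum_{i\ge l-2}\alpha_i .
\]
Multiply by $(1+l)^\kappa$ and sum over $l$. The result is at most $C\sum_i(1+i)^{\kappa+\vartheta}\alpha_i<\infty$.

The same estimates, without the cancellation of moments, give $[u_i-P_i]_l^{\mu,p}\le C2^{lM'}\alpha_i$ for a fixed $M'$. So the series for $g$ converges in $\Sc'$. For $\psi\in\Sc_\circ$ we then have
\[
\langle g,\psi\rangle=\sum_i\langle f_i,a(-D)\psi\rangle=\langle f,a(-D)\psi\rangle.
\]
If $J\ge-n$, all $P_i$ vanish and this identity holds for every $\psi\in\Sc$.
\end{proof}

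\section{Optimality of the hypotheses}\label{S8}

The moment conditions in Theorem \ref{poly}(2) are necessary. We now show that its other two hypotheses are optimal.

\begin{theorem}\label{sharp}
Fix $m\ge1$, $d\ge2$ and $0\le k<m$. For each of the following properties, there are data satisfying \eqref{moments}, with $h_k$ the only nonzero component, for which \eqref{Dir} has no solution \eqref{BLP} with absolutely convergent integrals.
\begin{enumerate}
\item $h_k\in C^\infty$, and \eqref{hyp} holds for every $\gamma$ with $\delta=1+\kappa_k$.
\item $h_k$ has compact support and lies in the H\"older class $C^{\varsigma}$ for every $\varsigma<s_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $h=h_k$, $s=s_k$, $I=k-\bar k-n$, $J=I+s=2m-d-2\bar k$ and $\epsilon=\epsilon_{\bar k}$. Note that $s$ is odd and $J\geq-n$. All our examples will be bounded.

Suppose that a solution exists. By Theorem \ref{poly}(1) and \eqref{nonzero}, $A^sh$ differs by a polynomial from a function in $L_1(w_{J,\epsilon})$. That function is $(-n)$-negligible by Lemma \ref{mom}. So is $A^sh$, because $h$ is bounded. Hence the polynomial is zero. It therefore suffices to construct $h$ with $A^sh\notin L_1(w_{J,\epsilon})$.

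(1) For $\psi\in C_c^\infty(\R^n\setminus\{0\})$ put $\omega(R)=R^J\langle A^sh,\psi(\cdot/R)\rangle$. If $A^sh\in L_1(w_{J,\epsilon})$, then $\sum_ll^\epsilon|\omega(2^l)|<\infty$. We will find $h$ and $\psi$ for which $(\log R)^{1+\epsilon}\omega(R)$ has a nonzero limit, so that this series diverges.

\smallskip\noindent\emph{The case $I<0$.} Here $\delta=1+\epsilon$, and $b=\bar k-k$ is an even integer in $(-n,0]$. Choose $i\in\{1,2\}$ with $i\equiv n\pmod 2$, and let
\[
H(y)=y_1^i|y|^{b-i},\qquad h=(1-\chi)\,H\,w_{0,-\delta}.
\]
For $y\neq0$ the functions $(\log R)^\delta R^{-b}h(Ry)$ tend to $H(y)$, and they are dominated by $C|y|^b(1+|\log|y||)^\delta$. Hence
\[
(\log R)^\delta\omega(R)=(\log R)^\delta R^{-b}\langle h(R\,\cdot),A^s\psi\rangle\to\langle A^sH,\psi\rangle .
\]
The distribution $A^sH$ is homogeneous of degree $b-s$ and has parity $(-1)^n$. If it were supported at $0$, it would be a combination of derivatives of $\delta_0$ of order $s-b-n$. These have parity $(-1)^{n+1}$. So $A^sH$ would vanish and $H$ would be a polynomial, which it is not. Thus the limit is nonzero for some $\psi$.

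\smallskip\noindent\emph{The case $I\ge0$.} Here $\delta=2+\epsilon$. Take a smooth $f$ with $\int f=0$ and $f(y)=|y|^{-n}(\log|y|)^{-\delta}$ for $|y|\ge2$. Then $h=\partial_1^If$ satisfies \eqref{hyp} and $h\perp\Pi_I$. With $\Psi=(-\partial_1)^IA^s\psi$,
\[
\omega(R)=\int f(y)\Psi(y/R)\dif y=\Psi(0)\int_{|y|<R}f(y)\dif y+O\bigl((\log R)^{-\delta}\bigr).
\]
For $R\geq2$ the last integral is a negative constant times $(\log R)^{1-\delta}=(\log R)^{-1-\epsilon}$. Away from $0$ the kernel of $A^s$ is a nonzero multiple of $|y|^{-n-s}$, since $s$ is odd. So we can choose $\psi$ with $\Psi(0)\neq0$.

\smallskip
(2) We may take $\chi\ge0$. Let
\[
h(y)=\chi(y)\sum_{l\ge1}2^{-ls}\cos(2^ly_1)+v(y),
\]
where $v\in C_c^\infty$ is chosen so that \eqref{moments} holds. Then $h\in C^\varsigma$ for all $\varsigma<s$. For large $|y|$ we have $A^sh(y)=O(|y|^{-n-s})$. So if $A^sh$ were locally integrable it would be integrable, and $|\eta|^s\widehat h(\eta)$ would tend to $0$ at infinity. But the rapid decay of $\widehat\chi$ and $\widehat v$ gives $2^{ls}\widehat h(2^l,0,\dots,0)\to\frac12\int\chi\ne0$.
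\end{proof}

\section{Concluding Remarks}

\subsection{Normal derivatives and products of Helmholtz operators}
Two variants of \eqref{Dir} are considered in \cite[\S9]{HL}. Both use $\Lambda_k=(-\partial_t)^k$. The operator is $\Delta^m$ in the first and $\prod_{i=1}^m(\Delta-c_i)$, with distinct $c_i>0$, in the second. Their symbols are shown there to be invertible, but the inverses are not computed.

The residue calculation in Proposition \ref{bez} does not use homogeneity, so it applies for any $c_i\ge0$. Write
\[
E(X)=\prod_{i=1}^m\bigl(X+\sqrt{|\eta|^2+c_i}\bigr)=\sum_{a\ge0}e_a(\eta)X^a .
\]
We may take $L_+(\tau)=\tilde L_+(\tau)=E(\ii\tau)$ and $L_-(\tau)=\tilde L_-(\tau)=(-1)^mE(-\ii\tau)$. With $X=\ii\tau$ and $Y=-\ii\zeta$, identity \eqref{B} becomes
\[
\sum_{j,k}\nu_{jk}X^jY^k=(-1)^m\,\frac{E(X)E(Y)-E(-X)E(-Y)}{X+Y}.
\]
Multiply by $X+Y$ and compare coefficients. We find that $\nu_{jk}=0$ for odd $j+k$, and
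\[
\nu_{jk}=2(-1)^m\sum_{i=0}^k(-1)^ie_{j+1+i}\,e_{k-i}\qquad\text{for even }j+k.
\]
For $\Delta^m$, the densities of Theorem \ref{exist} with $r\le m$ are therefore
\[
g_j=2(-1)^m\sum_{k:\ j+k\text{ even}}\ \sum_{i=0}^k(-1)^i\binom m{j+1+i}\binom m{k-i}A^{2m-1-j-k}h_k .
\]

\subsection{Scope of the optimality results}
The criterion of Theorem \ref{crit} and the moment conditions of Theorem \ref{exist} are exact for every operator and every $r$. Condition \ref{SL} is exactly what makes the symbol invertible. We have proved the exponents $s_k$ and $\kappa_k$ optimal for the original problem \eqref{Dir}--\eqref{BLP}. For the other operators and kernels we assert only that the exponents \eqref{skgen} are sufficient.

\end{document}
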